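\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ve{\varepsilon}
\begin{document}

\begin{center}
{\LARGE\bfseries Identifiability in Large Random Hypergraphs:\\[4pt]
the Boundary Case and the Rate of Convergence}

\vspace{0.2in}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Darling and Norris found the limiting numbers of identifiable vertices and hyperedges in a Poisson$(\beta)$ random hypergraph on $N$ vertices, provided that the radius of convergence $R$ of $\beta$ is not a critical zero of $\beta'(t)+\log(1-t)$. They left the remaining case open. We settle it, and find that their formula can fail there. For every $\beta$, all subsequential limits are described by one explicit sequence of numbers $\kappa_N$. There is a limit law if and only if $\kappa_N$ converges in $[0,\infty]$, and it is the Darling--Norris law if and only if $\kappa_N\to0$. When $R$ is the only critical zero, the probability of stopping there may tend to any number in $[\frac12,1]$, or may have all these numbers as limit points. The proof rests on a Brownian approximation with error $O(N^{-1/2}\log N)$, uniform in $\beta$. Below the radius of convergence, the same approximation gives the exact rate of convergence of the stopping probabilities and a second-order expansion, for any number of critical zeros of any multiplicities.

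\emph{Keywords} random hypergraph, identifiability, first passage, strong approximation, finite-size scaling

\emph{AMS (2020) Mathematics Subject Classification}: Primary 05C65; Secondary 05C80, 60F05, 60J65
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Suppose that $N$ unknowns are linked by random equations, and that an equation can be used once all but one of its unknowns have been found. Darling and Norris \cite{DN} computed the proportion of unknowns eventually found, in terms of the generating function $\beta$ of the sizes of the equations. When a proportion $t$ has been found, the supply of usable equations is governed by $\beta'(t)+\log(1-t)$. The process ends if this function turns negative. If it only touches zero, the outcome is decided by a Gaussian fluctuation.

A simple example shows that this picture is incomplete. Take
\begin{equation}\label{ex}
\beta'(t)=-\log(1-t)+\tfrac15\big\{(1-2t)+(1-2t)^{3/2}\big\}.
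\end{equation}
This power series has non-negative coefficients and radius of convergence $\frac12$. So $\beta'(t)+\log(1-t)$ is positive for $t<\frac12$, zero at $\frac12$, and $+\infty$ afterwards. One would predict a final proportion of $\frac12$ or $1$, with equal probabilities. We shall prove that the proportion tends to $\frac12$ in probability. The long equations which make the series diverge become usable only after a delay, and the process dies in the meantime.

The model of \cite{DN} was studied further in \cite{DLN,G,GN}, and was applied to the decoding of LT codes by Maneva and Shokrollahi \cite{MS}. To our knowledge, no earlier work treats a zero at the radius of convergence. On rates of convergence, the closest result is due to Dembo and Montanari \cite{DM}, who proved a scaling law conjectured in \cite{AMRU}. They consider the 2-core of a uniform hypergraph, where there is a single double zero. They obtain a correction of order $N^{-1/6}$, with error $O(N^{-\eta})$ for every $\eta<5/26$, and ask for the next term, which they expect to have order $N^{-1/3}$.

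\subsection{Identifiability and Collapse}
We use the terminology of \cite{DN}. A \emph{hypergraph} $\Lambda$ on a finite set $V$ assigns to each $A\subseteq V$ a number $\Lambda(A)\in\{0,1,2,\dots\}$ of hyperedges. A hyperedge on a single vertex is a \emph{patch}. A \emph{collapse} takes a vertex carrying a patch and deletes it from every hyperedge. If collapses are performed until no patch is left, the set $V^*$ of deleted vertices is the same whatever their order. Its elements are the \emph{identifiable vertices}. The number of \emph{identifiable hyperedges} is $|\Lambda^*|=\sum_{A\subseteq V^*}\Lambda(A)$.

\subsection{Poisson Random Hypergraphs}
Fix non-negative numbers $\beta_0,\beta_1,\dots$. In the \emph{Poisson$(\beta)$} hypergraph $\Lambda^N$ on $N$ vertices, the variables $\Lambda^N(A)$ are independent and Poisson, with means $N\beta_{|A|}/\binom N{|A|}$. We write $V^{N*}$ and $\Lambda^{N*}$ for its identifiable parts. If $\beta_1=0$ then no vertex is identifiable, so \emph{we assume throughout that $\beta_1>0$}.

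\subsection{Generating Function}
Let $R$ be the radius of convergence of $\beta(t)=\sum_j\beta_jt^j$. Divergent series have the value $+\infty$. Put $a_j=(j+1)\beta_{j+1}$ and, for $0\le t<1$,
\[
f(t)=\beta'(t)+\log(1-t)=\sum_{j\ge0}a_jt^j+\log(1-t),\qquad \sigma(t)=\frac t{1-t}.
\]
Set
\[
z^*=\inf\{t\in[0,1):f(t)<0\}\wedge1,\qquad \zeta=\{t\in[0,z^*):f(t)=0\}.
\]
We call the points of $\zeta$ \emph{critical zeros}. Let $W$ be a Brownian motion and define, for $\kappa\in[0,\infty]$,
\[
Z_\kappa=\inf\{z\in\zeta:W(\sigma(z))<\kappa1_{\{z=R\}}\}\wedge z^*,
\]
where $\infty\cdot0=0$. Theorem 2.2 of \cite{DN} states that, if $R\notin\zeta$, then in distribution
\begin{equation}\label{DN}
|V^{N*}|/N\to Z_0,\qquad |\Lambda^{N*}|/N\to\beta(Z_0)-(1-Z_0)\log(1-Z_0).
\end{equation}
The case $R\in\zeta$, which we call the \emph{boundary case}, is left open immediately after that theorem.

\subsection{Purpose of This Paper}
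We strengthen (\ref{DN}) in two ways. First, we remove the hypothesis $R\notin\zeta$, which requires a change in the conclusion. Second, we estimate the error. In particular we find the term of order $N^{-1/3}$ at a double zero. This answers the analogue, for Poisson hypergraphs, of the question of Dembo and Montanari; we make no claim about their ensemble. Our proofs do not use (\ref{DN}).

\section{Results}
The main theorem comes first. It is followed by an evaluation of the constant which appears in it, and then by the error estimates.

\subsection{Hypergraph Collapse - Limit Law}
We need a version of $f$ for finite $N$. Let $I_N=\{0,1/N,\dots,(N-1)/N\}$. For $t=n/N\in I_N$, put $q_j(t)=\binom nj/\binom{N-1}j$ if $j\le n$ and $q_j(t)=0$ otherwise, and set
\[
b_N(t)=\sum_{j\ge0}a_jq_j(t),\qquad f_N(t)=b_N(t)+\log(1-t).
\]
If $R\notin\zeta$, put $\kappa_N=0$. If $R\in\zeta$, put $\rho=(1+R)/2$ and
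\[
\kappa_N=\sqrt N\,\max\{f_N(t)^-:t\in I_N\cap[R,\rho]\},
\]
where $x^-=\max\{-x,0\}$.

\begin{thm}\label{t1}
Suppose that $\kappa_N\to\kappa\in[0,\infty]$ along some sequence $N\to\infty$. Then, along that sequence,
\[
\left(\frac{|V^{N*}|}N,\frac{|\Lambda^{N*}|}N\right)\to
\big(Z_\kappa,\ \beta(Z_\kappa)-(1-Z_\kappa)\log(1-Z_\kappa)\big)
\]
in distribution on $[0,1]\times[0,\infty]$. The full sequence $|V^{N*}|/N$ converges in distribution if and only if $\kappa_N$ converges in $[0,\infty]$, and (\ref{DN}) holds if and only if $\kappa_N\to0$.
\end{thm}

Thus, if $\zeta=\{R\}$, the limit equals $R$ with probability $\Phi\big(\kappa\sqrt{(1-R)/R}\big)$ and equals $1$ otherwise. Here $\Phi$ is the standard normal distribution function.

\subsection{Hypergraph Collapse - Boundary Case}
Let $R\in\zeta$ and write $f^{(i)}(R)=\lim_{t\uparrow R}f^{(i)}(t)\in(-\infty,\infty]$. By Lemma \ref{order} below, there is a least $k\ge1$ with $f^{(k)}(R)\ne0$, and $(-1)^kf^{(k)}(R)>0$. The next result evaluates $\kappa$ in the principal cases.

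\begin{thm}\label{t2}
Let $R\in\zeta$.
\begin{itemize}
\item[(a)] If $k=1$, then $\kappa_N\to\infty$.
\item[(b)] If $k$ is even and $f^{(k)}(R)<\infty$, then $\kappa_N\to0$. The same holds if $k\ge2$ and $\beta_jR^j\asymp j^{-\alpha}$ as $j\to\infty$, for some $\alpha$.
\item[(c)] If $k\ge3$ is odd and $-j^{-(2k-2)/(2k-1)}\log(\beta_jR^j)\to\theta\in[0,\infty]$, then
\[
\kappa_N\to\frac{|f^{(k)}(R)|}{k!}\,(2k)^k\left(\frac{R\theta}{2k-1}\right)^{k-1/2}\left(\frac{1-R}2\right)^{1/2}.
\]
\end{itemize}
\end{thm}

In (\ref{ex}) we have $\zeta=\{\frac12\}$ and $f'(\frac12)=-\frac25$, so part (a) gives the limit announced in the introduction.

\begin{example}\label{e1}
Fix $R\in(0,1)$. Let $g(t)=\sum_jg_j(t/R)^j$, where $g_j\ge0$, $\sum_jj^3g_j<\infty$ and $\limsup_j g_j^{1/j}=1$. Let $P$ be the cubic Taylor polynomial of $g$ at $R$, and take
\[
\beta'(t)=-\log(1-t)+\tfrac14(R-t)^3+\eta\,(g(t)-P(t)).
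\]
On $[0,R]$ we have $|g(t)-P(t)|\le C(R-t)^3$. So, for small $\eta>0$, all coefficients are positive, $\zeta=\{R\}$ and $k=3$. Also $a_jR^j=R^j/j+\eta g_j$ for $j\ge4$.

For $g_j=\exp(-j^\gamma)$, the limiting probability of stopping at $R$ is $\frac12$ when $0<\gamma<\frac45$, and is $1$ when $\frac45<\gamma<1$. For $g_j=\exp(-\theta j^{4/5})$, it takes every value in $(\frac12,1)$ as $\theta$ ranges over $(0,\infty)$.
\end{example}

\begin{example}\label{e2}
In the same construction, let $g_j=e^{-\sqrt j}$ when $j=2^{m!}$ for some $m$, and $g_j=0$ otherwise. We show in Section \ref{sp2} that every $\kappa\in[0,\infty]$ is a limit point of $(\kappa_N)$. So, for this one series $\beta$, there is no limit law, and every number in $[\frac12,1]$ is a subsequential limit of the probability of stopping near $R$.
\end{example}

\subsection{Uniform Brownian Approximation}
For $x\in[0,1)$ set
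\[
H_N(x)=\min\big\{\sqrt Nf_N(t)+W(\sigma(t)):t\in I_N,\ t\le x\big\}.
\]

\begin{thm}\label{t3}
There is an absolute constant $C$ such that, for all $\beta$, all $N\ge2$ and all $x\in[0,1)$,
\[
\big|\PP(|V^{N*}|>Nx)-\PP(H_N(x)\ge0)\big|\le\frac{C\log N}{\sqrt N}\left(\frac1{\sqrt{\beta_1}}+\frac1{\sqrt{1-x}}\right).
\]
\end{thm}

No condition is placed on $\beta_2,\beta_3,\dots$, which may therefore depend on $N$ in any way.

\subsection{Rate of Convergence}\label{srate}
Fix $x\in(0,z^*\wedge R)\setminus\zeta$ and suppose that $\zeta\cap[0,x]=\{z_1<\dots<z_m\}$ with $m\ge1$. Then $f(t)\sim c_i(t-z_i)^{k_i}$ as $t\to z_i$, with $c_i>0$ and $k_i$ even. Put $K=\max_ik_i$ and
\[
s_i=\sigma(z_i),\qquad\gamma_i=c_i(1-z_i)^{2k_i},\qquad\ve_i=(\gamma_i\sqrt N)^{-1/(2k_i-1)}.
\]
Let $B$ be a two-sided Brownian motion. For even $k$, let $M_k$ be the maximum of $B(v)-v^k$ over $\mathbb R$, let $X_k$ be its location, and set
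\[
\mu_k=\EE M_k,\qquad\nu_k=\operatorname{Var}M_k-\EE|X_k|.
\]
Define functions on $\mathbb R^m$ by $\Psi(y)=\PP(W(s_i)+y_i\ge0\text{ for all }i)$ and
\begin{equation}\label{exp}
\Psi_N=\Psi-\sum_i\ve_i\mu_{k_i}\partial_i\Psi
+\frac12\sum_{i,l}\ve_i\ve_l\big(\mu_{k_i}\mu_{k_l}+\nu_{k_i}1_{\{i=l\}}\big)\partial_i\partial_l\Psi .
\end{equation}

\begin{thm}\label{t4}
Fix $r\in\mathbb R$, let $\Lambda^N$ be Poisson$((1+r/\sqrt N)\beta)$, and put $y_i=-r\log(1-z_i)$. Then
\[
\PP(|V^{N*}|>Nx)=\Psi_N(y)+O\big(N^{-3/(4K-2)}(\log N)^{K+1}\big).
\]
\end{thm}

Take $r=0$. Since $\Psi(0)=\PP(Z_0>x)$, $\mu_k>0$ and $\partial_i\Psi>0$, the difference $\PP(Z_0>x)-\PP(|V^{N*}|>Nx)$ is eventually positive and has exact order $N^{-1/(4K-2)}$. Any finite pattern of even multiplicities occurs: add to $-\log(1-t)$ a small multiple of $\prod_i(t-z_i)^{k_i}$ to obtain $\beta'$.

\begin{example}
Suppose there is one critical zero $z<x$, with $c=f''(z)/2>0$. Put
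\[
w=-r\log(1-z)\sqrt{(1-z)/z},\qquad\alpha=c^{-1/3}z^{-1/2}(1-z)^{-5/6}.
\]
Then
\begin{align*}
\PP(|V^{N*}|>Nx)={}&\Phi(w)-\alpha\mu_2\Phi'(w)N^{-1/6}\\
&+\tfrac12\alpha^2\big(\EE M_2^2-\EE|X_2|\big)\Phi''(w)N^{-1/3}+O\big(N^{-1/2}(\log N)^3\big).
\end{align*}
The numerical values $\mu_2\approx0.79$ (from \cite{JLM}, after rescaling) and $\EE|X_2|\approx0.41$ (from \cite{GW}) show that the term of order $N^{-1/3}$ is present whenever $r\ne0$.
\end{example}

Theorem \ref{t3} is proved in Section \ref{s4}, and the other three theorems in Section \ref{s6}.

\section{Ordered Collapse}
We choose the order of collapses so that $|V^{N*}|$ becomes the first passage time of a walk with independent steps. This adapts the threshold constructions of Sellke \cite{S} and Scalia-Tomba \cite{ST} for epidemics, which were used for bootstrap percolation in \cite{JLTV}. For vertices, an equivalent description by a chain with binomial steps appears in \cite{G} and \cite{MS}.

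\subsection{Rule for Ordered Collapse}
Write $h_n=b_N(n/N)$ and $h_{-1}=0$. If $|S|=n$ and $v\notin S$, the number of hyperedges on the sets $A\cup\{v\}$, $A\subseteq S$, is Poisson with mean
\[
\sum_{j=0}^n\binom nj N\beta_{j+1}\Big/\binom N{j+1}=h_n.
\]
At the start of stage $n$, where $0\le n<N$, a set $S_n=\{v_1,\dots,v_n\}$ has been deleted. For each $v\notin S_n$, inspect the sets $A\cup\{v\}$ with $A\subseteq S_n$ and, if $n\ge1$, with $v_n\in A$. For each hyperedge found, give $v$ an independent mark, uniform in $(h_{n-1},h_n]$. The marks which $v$ now holds correspond to its patches in the collapsed hypergraph. If no vertex outside $S_n$ has a mark, stop. Otherwise let $v_{n+1}$ be the one with the least mark.

\subsection{An Embedded Random Walk}
Let $\xi_0,\xi_1,\dots$ be independent exponential variables of mean $1$, and set
\[
E_n=\sum_{i=0}^n\frac{\xi_i}{N-i},\qquad T=\min\{n<N:E_n>h_n\}\wedge N,
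\]
\[
\Theta=N\beta_0+\sum_{n<T}(h_n-E_n).
\]

\begin{prop}\label{walk}
The pair $(|V^{N*}|,|\Lambda^{N*}|)$ has the law of $(T,T+Y)$, where, given $(\xi_i)$, the variable $Y$ is Poisson with mean $\Theta$.
\end{prop}

\begin{proof}
A set inspected at stage $n$ has exactly one element outside $S_n$ and, if $n\ge1$, two outside $S_{n-1}$. So no set is inspected twice. Given the past, the marks issued at stage $n$ therefore form independent unit-rate Poisson processes on $(h_{n-1},h_n]$, one for each $v\notin S_n$. Hence the law of the procedure is unchanged if the marks are read from independent unit-rate Poisson processes $\Pi_v$ on $(0,\infty)$, sampled in advance.

In this version, vertices are deleted in the order of the first points of the $\Pi_v$. By the memoryless property, these first points, in increasing order, have the law of $(E_0,\dots,E_{N-1})$; this is R\'enyi's representation \cite{R}. Having reached stage $n$, we stop exactly when $E_n>h_n$. So $T$ vertices are deleted.

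Classify the non-empty identifiable hyperedges by their last vertex to be deleted. Those belonging to $v_{n+1}$ correspond to its marks, of which there are $1+\Pi_{v_{n+1}}(E_n,h_n]$. Given all the first points, the variables $\Pi_{v_{n+1}}(E_n,h_n]$, $n<T$, are independent and Poisson with means $h_n-E_n$. Finally, $\Lambda^N(\emptyset)$ is an independent Poisson variable of mean $N\beta_0$.
\end{proof}

\section{Strong Approximation}\label{s4}
The walk $(E_n)$ does not involve $\beta$. One coupling with Brownian motion therefore serves for every $\beta$.

\subsection{The Coupling}
We use the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. Let $\Sigma_n$ be a random walk whose steps have mean $0$, variance $1$ and a Laplace transform finite near $0$. Then it can be coupled with a Brownian motion $B$ so that
\[
\PP\Big(\max_{n\le N}|\Sigma_n-B(n)|>C\log N+u\Big)\le Ce^{-u/C}
\]
for all $N$ and all $u>0$, where $C$ depends only on the law of the steps.

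\begin{lemma}\label{couple}
There is an absolute constant $C_0$ with the following property. For each $N\ge2$, we can couple $(E_n)$ and $W$ so that, with probability at least $1-1/N$, for all $t=n/N\in I_N$,
\begin{equation}\label{cpl}
\big|\sqrt N\,(E_n+\log(1-t))+W(\sigma(t))\big|\le C_0(1+\sigma(t))\frac{\log N}{\sqrt N}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the theorem to the steps $1-\xi_i$, and put $D(u)=\sum_{0\le i\le u}(1-\xi_i)-B(u)$. Bounding the oscillation of $B$ on unit intervals by the reflection principle, we get $\sup_{u\le N-1}|D(u)|\le C\log N$ with probability at least $1-1/N$. On this event, integration by parts gives
\[
\left|\sum_{i=0}^n\frac{1-\xi_i}{N-i}-\int_0^n\frac{dB(u)}{N-u}\right|
=\left|\frac{D(n)}{N-n}-\int_0^n\frac{D(u)\,du}{(N-u)^2}\right|\le\frac{2C\log N}{N-n}.
\]
The Gaussian martingale $\sqrt N\int_0^{Nt}(N-u)^{-1}dB(u)$ has variance $\sigma(t)$, so it equals $W(\sigma(t))$ for a Brownian motion $W$. To finish, note that
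\[
0\le\sum_{i=0}^n\frac1{N-i}+\log(1-t)\le\frac1{N-n}=\frac{1+\sigma(t)}N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
\begin{proof}
Put $t_0=(\beta_1\wedge1)/4$, $s_0=\sigma(t_0)\in[t_0,2t_0]$ and $\eta=C_0N^{-1/2}\log N$. We may assume that $2\eta\le\sqrt Nt_0$, since otherwise the asserted bound exceeds $1$ for a suitable $C$. Let $\Omega_0$ be the event that (\ref{cpl}) holds on $I_N$ and that $W\ge-\sqrt Nt_0$ on $[0,s_0]$. Then
\[
\PP(\Omega_0^c)\le1/N+e^{-Nt_0/4}\le C/\sqrt{Nt_0}.
\]
Let $\mathcal A$ be the set of paths $w$ such that $\sqrt Nf_N(t)+w(\sigma(t))\ge0$ for all $t\in I_N\cap[0,x]$, and let
\[
\psi(s)=\eta\,\big(s+\min\{s/s_0,1\}\big).
\]
The event $\{T>Nx\}$ says that $\sqrt N(b_N(t)-E_{Nt})\ge0$ for all $t\in I_N\cap[0,x]$. On $\Omega_0$, this quantity differs from $\sqrt Nf_N(t)+W(\sigma(t))$ by at most $\eta(1+\sigma(t))$, which equals $\psi(\sigma(t))$ when $t\ge t_0$. When $t\le t_0$, we have $f_N(t)\ge\beta_1-2t_0\ge2t_0$. So $\sqrt Nf_N(t)+W(\sigma(t))\ge2\eta$ on $\Omega_0$, and both quantities are non-negative. Hence, on $\Omega_0$,
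\[
W-\psi\in\mathcal A\quad\Longrightarrow\quad T>Nx\quad\Longrightarrow\quad W+\psi\in\mathcal A.
\]
By the Cameron--Martin formula, the total variation distance between the laws of $W$ and $W\pm\psi$ on $[0,\sigma(x)]$ is at most
\[
\|\psi'\|_{L^2[0,\sigma(x)]}\le\eta\big(\sigma(x)^{1/2}+s_0^{-1/2}\big).
\]
Since $\{W\in\mathcal A\}=\{H_N(x)\ge0\}$, the theorem follows from Proposition \ref{walk}.
\end{proof}

\section{Brownian Motion near a Grazing Boundary}
We now expand the probability that Brownian motion avoids a steep boundary which comes close to it at finitely many points. For one quadratic contact, this problem was studied by Daniels \cite{D}, and Barbour \cite{B} gave a normal approximation accurate to order $N^{-1/2}\log N$. We need several contacts of arbitrary orders. Brownian motion with polynomial drift also occurs in Goldschmidt's analysis \cite{G} of a zero at the origin. This section is used only for Theorem \ref{t4}.

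\subsection{Moments of the Local Maximum}
Fix an even $k$ and write $M=M_k$, $X=X_k$. The location $X$ is almost surely unique, since a continuous Gaussian process on $\mathbb R$ with non-degenerate increments almost surely does not attain its supremum twice \cite[Lemma 2.6]{KP}. For $|v|\ge\ell$ we have $v^2/4\ge\ell^2/8+\ell|v|/8$, so the formula for crossing a straight line gives
\begin{equation}\label{line}
\PP\big(B(v)\ge v^2/4\text{ for some }|v|\ge\ell\big)\le2e^{-\ell^3/32}.
\end{equation}
The last estimate below rests on a covariance identity of the kind found in \cite{P}.

\begin{lemma}\label{mom}
Let $\ell\ge1$, $|\lambda|\le1/\ell$ and $M(\lambda)=\max_{|v|\le\ell}\{B(v)-v^k-\lambda v\}$. Then, with constants depending only on $k$, we have $\EE M(\lambda)^3=O(1)$ and
\begin{align*}
\EE M(\lambda)&=\mu_k+O(\lambda^2\ell+e^{-\ell}),\\
\EE M(\lambda)^2&=\EE M^2+O(|\lambda|\ell+e^{-\ell}),\\
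\EE[M(\lambda)B(\pm\ell)]&=\tfrac12\EE|X|+O(|\lambda|\ell^{3/2}+e^{-\ell}).
\end{align*}
\end{lemma}

\begin{proof}
All moments of $M$ are finite, because $0\le M\le1+\sup_v(B(v)-|v|)$. We have $0\le M(0)\le M$, with $M(0)=M$ unless $|X|>\ell$, and $\PP(|X|>\ell)\le2e^{-\ell^3/32}$ by (\ref{line}). Also $|M(\lambda)-M(0)|\le|\lambda|\ell$. This bounds the third moment and gives
\begin{equation}\label{L2}
\|M(\lambda)-M\|_2=O(|\lambda|\ell+e^{-2\ell}),
\end{equation}
from which the estimate of the second moment follows.

Let $\chi=B(\ell)-B(-\ell)$. The reflection $v\mapsto-v$ preserves $M(0)$ and changes the sign of $\chi$. So, by the Cameron--Martin formula,
\[
\EE M(\lambda)=\EE\big[M(0)e^{-\lambda\chi-\lambda^2\ell}\big]=\EE\big[M(0)\cosh(\lambda\chi)\big]e^{-\lambda^2\ell}=\EE M(0)+O(\lambda^2\ell).
\]
This gives the estimate of the mean.

Finally let $\psi(v)=v^+\wedge\ell$. The same formula gives
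\[
\EE\max_v\{B(v)+u\psi(v)-v^k\}=\EE\big[Me^{uB(\ell)-u^2\ell/2}\big].
\]
The maximum on the left is $\ell$-Lipschitz in $u$, and has derivative $\psi(X)$ at $u=0$ because $X$ is unique. Differentiating, we obtain $\EE[MB(\ell)]=\EE\psi(X)=\frac12\EE|X|+O(e^{-\ell})$. By symmetry the same holds for $B(-\ell)$. Now apply (\ref{L2}).
\end{proof}

\subsection{Expansion of the Survival Probability}
Let $F$ and $G$ be smooth functions on $[0,\bar s]$. Assume that $F\ge0$, that its zeros are $0<s_1<\dots<s_m<\bar s$, and that $F(s)\sim\gamma_i(s-s_i)^{k_i}$ as $s\to s_i$, with $\gamma_i>0$. Define $K$, $\ve_i$, $\Psi$ and $\Psi_N$ from these data as in Section \ref{srate}. Put
\[
U(s)=\sqrt NF(s)+G(s)+W(s),\qquad y_i=G(s_i),
\]
and write $\ve=\max_i\ve_i$, $\ell=\log N$ and $\eta_N=\ve^3\ell^{K+1}$. Note that $\ve\asymp N^{-1/(4K-2)}$, so $N^{-1/2}\log N=O(\eta_N)$.

\begin{prop}\label{graze}
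For any real sequence $u_N=O(\eta_N)$,
\[
\PP\Big(\min_{[0,\bar s]}U\ge u_N\Big)=\Psi_N(y)+O(\eta_N).
\]
\end{prop}

\begin{proof}
We first localize the minimum. Let $J_i=[s_i-\ve_i^2\ell,s_i+\ve_i^2\ell]$ and $J=\bigcup_iJ_i$. For large $N$ these intervals are disjoint and lie in $(0,\bar s)$. Put
\[
B_i(v)=\ve_i^{-1}\big(W(s_i)-W(s_i+\ve_i^2v)\big),\qquad\lambda_i=\ve_iG'(s_i).
\]
Each $B_i$ is a two-sided Brownian motion on its domain, and the restrictions to $[-\ell,\ell]$ are independent. Since $\sqrt N\gamma_i\ve_i^{2k_i}=\ve_i$, Taylor's theorem gives
\begin{equation}\label{loc}
U(s_i+\ve_i^2v)-U(s_i)=\ve_i\{v^{k_i}+\lambda_iv-B_i(v)\}+O\big(\ve_i^3|v|^{k_i+1}+\ve_i^4v^2\big).
\end{equation}
For a small fixed $d>0$ and large $N$, the right side is at least $\ve_i(v^2/4-B_i(v))$ when $\ell\le|v|\le d/\ve_i^2$. At distance $d$ or more from all the $s_i$, the function $F$ is bounded away from $0$. So, by (\ref{line}) and the Gaussian tail of $\max_{[0,\bar s]}|W|$, the minimum of $U$ is attained in $J$ with probability $1-O(1/N)$. In that case (\ref{loc}) gives
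\begin{equation}\label{minU}
\min U=\min_i\{y_i+W(s_i)-D_i\}+O(\eta_N),
\end{equation}
with a non-random bound on the error, where
\[
D_i=\ve_i\max_{|v|\le\ell}\{B_i(v)-v^{k_i}-\lambda_iv\}.
\]

Next we average over the increments of $W$ outside $J$. Write $W(s_i)=\Gamma_i+\Delta_i$, where $\Gamma_i=\int_{[0,s_i]\setminus J}dW$ and
\[
\Delta_i=\ve_iB_i(-\ell)+\sum_{l<i}\ve_l\big(B_l(-\ell)-B_l(\ell)\big).
\]
The Gaussian vector $\Gamma$ is independent of $(\Delta,D)$, and its covariance tends to the non-singular matrix $(s_i\wedge s_l)$. So the function $Q(p)=\PP(\Gamma_i+p_i\ge0\text{ for all }i)$ has derivatives of each order bounded uniformly in $p\in\mathbb R^m$ and large $N$. By (\ref{minU}) and the bound on first derivatives,
\[
\PP(\min U\ge u_N)=\EE Q(y+\Delta-D)+O(\eta_N),
\]
whereas $\Psi(y)=\EE Q(y+\Delta)$. Expand both expectations about $y$. Since $\EE|\Delta|^3+\EE|D|^3=O(\ve^3\ell^{3/2})$, we obtain
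\begin{align*}
\PP(\min U\ge u_N)={}&\Psi(y)-\sum_i\partial_iQ(y)\,\EE D_i\\
&+\frac12\sum_{i,l}\partial_i\partial_lQ(y)\,\EE[D_iD_l-D_i\Delta_l-\Delta_iD_l]+O(\eta_N).
\end{align*}
Lemma \ref{mom} and the independence of the $B_i$ give, with errors $O(\eta_N)$,
\begin{gather*}
\EE D_i=\ve_i\mu_{k_i},\qquad
\EE[D_iD_l]=\ve_i\ve_l\big(\mu_{k_i}\mu_{k_l}+1_{\{i=l\}}\operatorname{Var}M_{k_i}\big),\\
\EE[D_i\Delta_l]=\tfrac12\ve_i^2\,1_{\{i=l\}}\EE|X_{k_i}|.
\end{gather*}
In the last formula, the contributions of $B_i(-\ell)$ and $B_i(\ell)$ cancel when $l>i$. Finally, differentiate the identity $\Psi(p)=\EE Q(p+\Delta)$ and use $\EE\Delta=0$. This shows that the first two derivatives of $Q$ differ from those of $\Psi$ by $O(\EE|\Delta|^2)=O(\ve^2\ell)$. Substitution yields (\ref{exp}).
\end{proof}

\section{Limits of Collapsing Hypergraphs}\label{s6}
It remains to study the deterministic function $f_N$. We show that it is close to $f$ up to $R$, and we locate the point beyond $R$ at which large hyperedges take effect. From now on, constants may depend on $\beta$.

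\subsection{The Boundary up to the Radius of Convergence}
\begin{lemma}\label{order}
If $R\in\zeta$, then $0<R<1$ and $z^*=1$. Moreover there is a least $k\ge1$ with $f^{(k)}(R)\neq0$, we have $(-1)^kf^{(k)}(R)>0$, and $\sum_jja_jR^j<\infty$. For any $\beta$ and any $x<z^*$, the set $\zeta\cap[0,x]$ is finite.
\end{lemma}

\begin{proof}
Let $R\in\zeta$. Then $R<1$, and $R>0$ because $f(0)>0$. Since $f\ge0$ on $[0,R]$ and $f=\infty$ on $(R,1)$, we have $z^*=1$. The limits $f^{(i)}(R)$ exist by monotone convergence. If they all vanished, rearranging a series of non-negative terms would give
\[
\beta'(R+u)=\sum_i\beta^{(i+1)}(R)\frac{u^i}{i!}=-\log(1-R-u)<\infty
\]
for $0<u<1-R$, which is impossible. So $k$ exists. By Taylor's theorem, $f(R-u)=(-u)^kf^{(k)}(t)/k!$ for some $t\in(R-u,R)$. This determines the sign of $f^{(k)}(R)$ and shows that $R$ is isolated in $\zeta$. In particular $f'(R)\le0$, so $\sum_jja_jR^j<\infty$.

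For general $\beta$, the zeros of $f$ lie in $[0,R]$. By analyticity, those in $[0,x]$ can accumulate only at $R$. This would force $R\in\zeta$, by left continuity, and then $R$ is isolated.
\end{proof}

For $t=n/N$ and $j\le n$ we have
\begin{equation}\label{prod}
q_j(t)=\frac1{1-j/N}\prod_{i<j}\frac{t-i/N}{1-i/N},\qquad
t-\frac iN\le\frac{t-i/N}{1-i/N}\le t-(1-t)\frac iN .
\end{equation}
Hence, for $x<1$, uniformly in $t\in I_N\cap[0,x]$ and $j\ge1$,
\begin{equation}\label{q1}
\big(t^j-j^2t^{j-1}/N\big)^+\le q_j(t)\le t^j\big(1+C\min\{1,j/N\}\big).
\end{equation}
This includes the case $j>n$, where the first two expressions vanish. If $R\in\zeta$ and $t=R+u\in I_N\cap[R,\rho]$, then (\ref{prod}) and the inequality $1+v\le e^v$ also give
\begin{equation}\label{q2}
q_j(t)\le CR^j\exp\left\{\frac jR\left(u-\frac{(1-t)j}{2N}\right)\right\}.
\end{equation}
For $R\in\zeta$, put $d_{N,i}=\sum_jj^ia_jR^j\min\{1,j^2/N\}$. Since $\sqrt N\min\{1,j^2/N\}\le j$, dominated convergence shows that, whenever $\sum_jj^pa_jR^j<\infty$,
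\begin{equation}\label{d}
d_{N,p}\to0,\qquad d_{N,i}=o(N^{-1/2})\quad(0\le i<p).
\end{equation}

\begin{lemma}\label{fN}
\begin{itemize}
\item[(a)] If $t_N\in I_N$ and $t_N\to t<1$, then $\liminf f_N(t_N)\ge f(t)$.
\item[(b)] If $x<R\wedge1$, then $f_N-f=O(1/N)$ uniformly on $I_N\cap[0,x]$.
\item[(c)] If $R\in\zeta$, then $f_N-f=o(N^{-1/2})$ uniformly on $I_N\cap[0,R]$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{q1}), $|q_j(t)-t^j|\le Ct^{j-1}\min\{1,j^2/N\}$. Now (a) follows from Fatou's lemma and (b) by summation. In (c) the error is at most $Cd_{N,0}$, and (\ref{d}) applies with $p=1$.
\end{proof}

\subsection{The Boundary beyond the Radius of Convergence}
In this subsection $R\in\zeta$.

\begin{lemma}\label{lower}
Let $1\le p\le k$ and $f^{(p)}(R)<\infty$. Then, uniformly for $R+u\in I_N\cap[R,\rho]$,
\[
f_N(R+u)\ge\left(\frac{f^{(p)}(R)}{p!}-Cd_{N,p}-Cu\right)u^p-o(N^{-1/2}).
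\]
\end{lemma}

\begin{proof}
By (\ref{q1}), $q_j(R+u)\ge w_j(R+u)^j$, where $w_j=(1-j^2/(NR))^+$. Expand $(R+u)^j$ and discard the powers of $u$ above the $p$th:
\[
b_N(R+u)\ge\sum_{i=0}^pu^i\sum_ja_jw_j\binom jiR^{j-i}\ge\sum_{i=0}^pu^i\left(\frac{\beta^{(i+1)}(R)}{i!}-Cd_{N,i}\right).
\]
Add the Taylor expansion of $\log(1-R-u)$. The result follows from (\ref{d}), since $f^{(i)}(R)=0$ for $i<p$.
\end{proof}

The delay mentioned in the introduction is measured by
\[
\delta_N=\min_{j\ge1}\left\{\frac{RL_j}j+\frac{(1-R)j}{2N}\right\},\qquad L_j=\max\{1,-\log(a_jR^j)\}\in[1,\infty].
\]
Since $R$ is the radius of convergence, $\liminf_j L_j/j=0$, and so $\delta_N\to0$. A minimizing index $j_N$ satisfies $R/\delta_N\le j_N\le2N\delta_N/(1-R)$. In particular $j_N\to\infty$.

\begin{lemma}\label{explode}
For each $\eta>0$ and all large $N$, we have $f_N>0$ on $I_N\cap[R+(1+\eta)\delta_N,\rho]$.
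\end{lemma}

\begin{proof}
Put $j=j_N$ and $u=(1+\eta)\delta_N$. As $a_jR^j\to0$, we have $a_jR^j=e^{-L_j}$ for large $N$. Both $u$ and $j/N$ are $O(\delta_N)$. So, for $t\ge R+u$ and large $N$, (\ref{prod}) gives
\[
a_jq_j(t)\ge e^{-L_j}\prod_{i<j}\frac{R+u-i/N}{R(1-i/N)}
\ge\exp\left\{\frac jR\big(u-\delta_N-C\delta_N^2\big)\right\}\ge1.
\]
If the lemma were false, there would be points $t_N$ in the stated range, along a subsequence, with $f_N(t_N)\le0$ and $t_N\to t\in[R,\rho]$. But Fatou's lemma, applied to the terms with index other than $j_N$, gives $\liminf f_N(t_N)\ge1+f(t)\ge1$.
\end{proof}

\begin{prop}\label{odd}
Let $k\ge3$ be odd and put $c=|f^{(k)}(R)|/k!$. Suppose that $N^{1/(2k)}\delta_N\to x\in[0,\infty]$ along some sequence. If $x=0$, or if $L_j/\log j\to\infty$, then $\kappa_N\to cx^k$ along that sequence.
\end{prop}

\begin{proof}
Lemma \ref{explode}, and Lemma \ref{lower} with $p=k$, show that
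\[
\kappa_N\le(c+o(1))(1+\eta)^k\sqrt N\delta_N^k+o(1)
\]
for each $\eta>0$. Hence $\limsup\kappa_N\le cx^k$, which settles the case $x=0$.

Suppose now that $L_j/\log j\to\infty$, and choose $0<y<x$ and $y/x<\lambda<1$. Let $t=R+u$ be the first point of $I_N$ with $u\ge yN^{-1/(2k)}$. For large $N$, we have $u\le\lambda\delta_N$ and $1-t\ge\lambda(1-R)$. Then, for every $j\ge1$,
\[
u-\frac{(1-t)j}{2N}\le\lambda\left(\delta_N-\frac{(1-R)j}{2N}\right)\le\frac{\lambda RL_j}j .
\]
So (\ref{q2}) gives $a_jq_j(t)\le Ce^{-(1-\lambda)L_j}$, which decays faster than any power of $j$. The terms with $j>1/u$ therefore contribute $o(N^{-1/2})$ to $b_N(t)$. For $j\le1/u$ we have $t^j\le e^{1/R}R^j$, so (\ref{q1}) and Taylor's theorem give
\[
q_j(t)\le\sum_{i=0}^k\binom jiR^{j-i}u^i+CR^j\big(j^{k+1}u^{k+1}+j/N\big).
\]
Since $\sum_jj^{k+1}a_jR^j<\infty$, we conclude that $f_N(t)\le-cu^k+o(N^{-1/2})$. Thus $\liminf\kappa_N\ge cy^k$. Let $y\uparrow x$.
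\end{proof}

\subsection{Proof of Theorem \ref{t1}}
\begin{proof}
All limits are taken along the given sequence, and we write $Z=Z_\kappa$. We start with the vertices. By Theorem \ref{t3}, it is enough to show that
\begin{equation}\label{goal}
\PP(H_N(x)\ge0)\to\PP(Z>x),\qquad x\in(0,1)\setminus(\zeta\cup\{z^*\}).
\end{equation}
If $x>z^*$, then $f(t)<0$ for some $t\in(0,x)$. Necessarily $t\le R$, and by left continuity we may take $t<R$. Lemma \ref{fN}(b) gives $H_N(x)\to-\infty$, and (\ref{goal}) follows.

Let $x<z^*$. The set $\zeta\cap[0,x]$ is finite. For all small $d>0$ and each $z$ in this set, we claim that
\begin{equation}\label{near}
\min\{\sqrt Nf_N(t):t\in I_N,\ |t-z|\le d\}\to-\kappa1_{\{z=R\}}.
\end{equation}
For $z<R$ this follows from Lemma \ref{fN}(b), since $f$ is non-negative and Lipschitz near $z$ and $f(z)=0$. For $z=R$, the function $f$ is Lipschitz on $[0,R]$ by Lemma \ref{order}. So Lemma \ref{fN}(c) shows in the same way that the minimum over $[R-d,R]$ tends to $0$. By Lemma \ref{fN}(a), $f_N>0$ on $[R+d,\rho]$ for large $N$, so the maximum of $\sqrt Nf_N^-$ over $[R,R+d]$ is $\kappa_N$. This proves (\ref{near}).

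On the rest of $[0,x]$, we have $\sqrt Nf_N\to\infty$ uniformly, by Lemma \ref{fN}(a) and compactness. Since $W$ is continuous and $d$ is arbitrary, almost surely
\[
H_N(x)\to H=\min\{W(\sigma(z))-\kappa1_{\{z=R\}}:z\in\zeta,\ z<x\},
\]
where $\min\emptyset=\infty$. As $0\notin\zeta$, we have $\PP(H=0)=0$. Also $\{H\ge0\}=\{Z>x\}$. This proves (\ref{goal}).

For the hyperedges we use Proposition \ref{walk}. Put $\tau=T/N$ and $E_N=\infty$. The variables $E_0,\dots,E_{N-1}$ are exponential order statistics, so $\max_n|e^{-E_n}-(1-n/N)|\to0$ in probability. It follows that
\[
\frac1N\sum_{n<Nt}E_n\to t+(1-t)\log(1-t)
\]
in probability for each $t<1$. The same holds for $t=1$ by the law of large numbers, and the convergence is uniform in $t$ by monotonicity. Hence
\[
\Big(\tau,\ e^{-E_T},\ \frac1N\sum_{n<T}E_n\Big)\to\big(Z,\ 1-Z,\ Z+(1-Z)\log(1-Z)\big)
\]
in distribution. By Skorokhod's representation, we may suppose that these vectors converge almost surely. Now
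\[
e_N(\tau):=\beta_0+\frac1N\sum_{n<T}b_N(n/N)=\sum_{j\le T}\beta_j\binom Tj\Big/\binom Nj\le\beta(\tau).
\]
Fatou's lemma gives $\liminf e_N(\tau)\ge\beta(Z)$. If $Z=1$, then $e_N(\tau)\le\beta(Z)$. If $Z<1$, then $b_N(\tau)<E_T$ stays bounded and, since $b_N$ is non-decreasing,
\[
e_N(\tau)\le\beta(Z)+(|\tau-Z|+1/N)\,b_N(\tau).
\]
In both cases $e_N(\tau)\to\beta(Z)$, and therefore
\[
\Theta/N\to\beta(Z)-Z-(1-Z)\log(1-Z)
\]
in $[0,\infty]$. By Chebyshev's inequality, applied conditionally, $Y/N$ has the same limit in probability. This proves the joint convergence.

Finally, suppose $R\in\zeta$. The vector $(W(\sigma(z)))_{z\in\zeta}$ has a positive density, so $\PP(Z_\kappa=1)$ is strictly decreasing in $\kappa\in[0,\infty]$. Distinct limit points of $(\kappa_N)$ thus give distinct limit laws. The last assertions follow by compactness of $[0,\infty]$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{sp2}
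\begin{proof}
(a) Fix $x>0$ and let $t=R+u$ be the first point of $I_N$ with $u\ge x/\sqrt N$. By (\ref{q1}), $\sqrt N(q_j(t)-R^j)\to xjR^{j-1}$ for each $j$. Moreover, with $C$ depending on $x$,
\[
\sqrt N(q_j(t)-R^j)\le CjR^j .
\]
For $j\le\sqrt N$ this follows from (\ref{q1}) and $t^j\le R^je^{ju/R}$. For $j>\sqrt N$ it follows from (\ref{q2}), where the exponent is at most $Nu^2/(2R(1-t))$. Since $\sum_jja_jR^j<\infty$, the reverse Fatou lemma gives $\limsup\sqrt Nf_N(t)\le xf'(R)$. So $\liminf\kappa_N\ge x|f'(R)|$, and $x$ is arbitrary.

(b) By Lemma \ref{explode}, only points $R+u$ with $u\le2\delta_N$ contribute to $\kappa_N$. In the first case $0<f^{(k)}(R)<\infty$, and Lemma \ref{lower} with $p=k$ gives $f_N\ge-o(N^{-1/2})$ at these points. In the second case $\alpha>3$, because $\sum_jja_jR^j<\infty$. So $d_{N,1}=O(N^{-\eta})$ for some $\eta>0$. The choice $j=\lceil\sqrt N\rceil$ shows that $\delta_N=O(N^{-1/2}\log N)$. As $f'(R)=0$, Lemma \ref{lower} with $p=1$ gives
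\[
\kappa_N\le C\sqrt N(d_{N,1}+\delta_N)\delta_N+o(1)\to0.
\]

(c) Put $\theta_j=L_j\,j^{-(2k-2)/(2k-1)}$, so that $\theta_j\to\theta$. Writing $j=vN^{1-1/(2k)}$, we have
\[
N^{1/(2k)}\left\{\frac{RL_j}j+\frac{(1-R)j}{2N}\right\}=R\theta_jv^{-1/(2k-1)}+\frac{(1-R)v}2 .
\]
For an upper bound on $\delta_N$, let $v$ converge to any positive number. For a lower bound, take $j=j_N$, which tends to infinity. This shows that $N^{1/(2k)}\delta_N$ tends to
\[
\inf_{v>0}\left\{R\theta v^{-1/(2k-1)}+\frac{(1-R)v}2\right\}
=2k\left(\frac{R\theta}{2k-1}\right)^{1-1/(2k)}\left(\frac{1-R}2\right)^{1/(2k)}.
\]
This limit is $0$ if $\theta=0$, while $L_j/\log j\to\infty$ if $\theta>0$. So Proposition \ref{odd} applies.
\end{proof}

We can now justify Example \ref{e2}. Put $n_m=2^{m!}$. Then $L_j\sim\sqrt j$ along the sequence $(n_m)$, and $L_j\ge j\log(1/R)$ for all other $j\ge4$. So $L_j/\log j\to\infty$. For $N=n_m^2$, the choice $j=n_m$ gives $\delta_N=O(N^{-1/4})$. For $N=n_m$, considering $j<N$ and $j\ge N$ separately gives $\delta_N\ge n_{m-1}^{-1/2}/C=N^{-1/(2m)}/C$. Hence $N^{1/6}\delta_N$ has lower limit $0$ and upper limit $\infty$. Since $N/(N+1)\le\delta_{N+1}/\delta_N\le1$, every point of $[0,\infty]$ is a limit point. By Proposition \ref{odd}, the same is true of $\kappa_N$.

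\subsection{Proof of Theorem \ref{t4}}
\begin{proof}
Apply Theorem \ref{t3} to $(1+r/\sqrt N)\beta$. By Lemma \ref{fN}(b), the deterministic term in $H_N(x)$ is
\[
\sqrt Nf_N(t)+rb_N(t)=\sqrt Nf(t)+r\beta'(t)+O(N^{-1/2}),
\]
uniformly on $I_N\cap[0,x]$. Define $F$ and $G$ on $[0,\sigma(x)]$ by $F(\sigma(t))=f(t)$ and $G(\sigma(t))=r\beta'(t)$. They satisfy the assumptions of Proposition \ref{graze}, with $\gamma_i=c_i(1-z_i)^{2k_i}$ and $G(s_i)=-r\log(1-z_i)$.

The points $\sigma(t)$, $t\in I_N\cap[0,x]$, divide $[0,\sigma(x)]$ into intervals of length $O(1/N)$. On each of these, $\sqrt NF+G$ varies by $O(N^{-1/2})$. With probability $1-O(1/N)$, the oscillation of $W$ on every one of them is at most $N^{-1/2}\log N$. On that event $|H_N(x)-\min U|\le C\eta_N$. Hence
\[
\PP(\min U\ge C\eta_N)-O(\eta_N)\le\PP(|V^{N*}|>Nx)\le\PP(\min U\ge-C\eta_N)+O(\eta_N).
\]
By Proposition \ref{graze}, both sides equal $\Psi_N(y)+O(\eta_N)$. Since $\eta_N\asymp N^{-3/(4K-2)}(\log N)^{K+1}$, this is the required estimate.
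\end{proof}

\end{document}
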